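\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On coexistence of the occupied and the vacant phase in Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson Boolean model in $\R^d$, $d\geq 3$, with arbitrary compact connected grains whose diameter has a finite $d$-th moment. We prove that if the occupied set percolates at some intensity, then there is an interval of intensities on which the occupied and the vacant set both percolate. This was known for balls of a fixed radius. The ratio of the two critical intensities is at least $d-1$ for bounded grains of any shape, and at least $d-2+c(d)$ for balls, where $c(d)>0$ does not depend on the law of the radius. The proof rests on the fact that $d-1$ strongly subcritical Boolean models, coupled in any way, leave an unbounded vacant component.
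\end{abstract}

\section{Introduction}

The subject of this paper is the relation between the two percolation thresholds of the Poisson Boolean model in dimensions $d\geq3$. Above an intensity $\lambda_c$, the union of the grains has an unbounded connected component; below an intensity $\lambda_c^*$, its complement has one. The question is whether $\lambda_c<\lambda_c^*$, that is, whether the model can describe a porous medium in which both the solid and the pore space extend to infinity.

\smallskip

For discs in the plane the two thresholds coincide. This was proved by Roy \cite{Roy} for bounded radii, and by Ahlberg, Tassion and Teixeira \cite{ATT1,ATT2} and Penrose \cite{Pen} for radii with a finite second moment. In higher dimensions one expects a strict inequality, in analogy with site percolation on $\Z^3$ \cite{CR}. Sarkar \cite{Sar} established it in 1997 for balls of a fixed radius, by an enhancement argument.

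\smallskip

For balls of random radius, both thresholds are positive precisely when the radius has a finite $d$-th moment \cite{Hall,Gou08,ATT2,Pen}. By restricting the model to a plane, Penrose \cite[Theorem~3]{Pen} showed that $\lambda_c\leq\lambda_c^*$ for every radius law. As far as we know, strictness for general radius laws has remained open, and so has the same question for other shapes. Neither method extends readily. An enhancement has to be performed around a pivotal grain, and its cost is not uniform in the size of that grain. Planar sections of a connected grain need not be connected, and their law need not have the symmetries that the planar theory uses. Our argument involves neither enhancements nor planar sections.

\smallskip

Let us describe the model. Let $\cK$ be the set of compact connected subsets of $\R^d$ that contain the origin, with the Borel sigma-algebra of the Hausdorff metric. We call $\rho(K)=\max_{x\in K}\|x\|$ the \emph{radius} of $K\in\cK$. A \emph{grain measure} is a finite measure $\nu$ on $\cK$ such that
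\begin{equation}\label{eq:moment}
\int\rho^d\,d\nu<\infty .
\end{equation}
The Boolean model with grain measure $\nu$ is obtained as follows:
\begin{itemize}
\item sample a Poisson point process on $\R^d\times\cK$ with intensity $dx\otimes\nu$;
\item to each of its points $(x,K)$ associate the \emph{grain} $x+K$, with \emph{centre} $x$ and radius $\rho(K)$;
\item let the \emph{occupied set} $\cO$ be the union of the grains and the \emph{vacant set} be $\cV=\R^d\setminus\cO$.
\end{itemize}
A set \emph{percolates} if it has an unbounded connected component. By ergodicity, each of $\cO$ and $\cV$ percolates with probability $0$ or $1$. For a probability measure $\mu$ on $\cK$ that satisfies \eqref{eq:moment}, we consider the grain measures $\lambda\mu$, $\lambda\geq0$, and set
\[
\lambda_c=\sup\{\lambda:\text{$\cO$ a.s.\ does not percolate}\},\qquad
\lambda_c^*=\sup\{\lambda:\text{$\cV$ a.s.\ percolates}\}.
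\]

\smallskip

Our results are the following. Theorem~\ref{thm:coexistence} states that for every $d\geq3$ and every such $\mu$ with $\lambda_c<\infty$,
\begin{equation}\label{intro:strict}
\lambda_c^*>(d-2)\lambda_c\geq\lambda_c .
\end{equation}
Thus $\cO$ and $\cV$ percolate simultaneously on a nonempty interval of intensities. No convexity, isotropy or regularity of the grains is assumed. Condition \eqref{eq:moment} cannot be replaced by a weaker condition on the radius, since balls that violate it cover $\R^d$ at every positive intensity \cite{Hall}. In Corollary~\ref{cor:ratio} we quantify the gap:
\begin{equation}\label{intro:ratio}
\begin{array}{ll}
\lambda_c^*\geq(d-1)\lambda_c&\text{for bounded grains of any shape,}\\[3pt]
\lambda_c^*\geq(d-2+c)\lambda_c&\text{for balls with any radius law,}
\end{array}
\end{equation}
where $c>0$ depends only on $d$.

\smallskip

Call a Boolean model \emph{strongly subcritical} if the probability that $\cO$ crosses the annulus with radii $r$ and $2r$ tends to zero along some sequence $r\to\infty$. Both \eqref{intro:strict} and \eqref{intro:ratio} come from Theorem~\ref{thm:union}:
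\begin{equation}\label{intro:union}
\begin{array}{c}
\text{the complement of the union of $d-1$ strongly subcritical Boolean}\\
\text{models percolates almost surely, however the models are coupled.}
\end{array}
\end{equation}
For bounded grains, every intensity below $\lambda_c$ is strongly subcritical by a theorem of Ziesche \cite{Zie}, and \eqref{intro:union} gives the factor $d-1$ at once. We do not have such a theorem under \eqref{eq:moment} alone, and we avoid it by an uneven splitting. The first $d-2$ models receive only grains of bounded size, at an intensity close to $\lambda_c$. The last one receives all the large grains, and still has room for a fixed positive intensity of grains of all sizes. This extra intensity makes the inequality strict.

\smallskip

Statement \eqref{intro:union} has a deterministic and a probabilistic part. Think of the $d-1$ models as colours. In Theorem~\ref{thm:colours} we show that
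\begin{equation}\label{intro:colours}
\begin{array}{c}
\text{sets of $d-1$ colours can enclose a point only if some monochromatic}\\
\text{component meets every closed half-space through that point.}
\end{array}
\end{equation}
In Theorem~\ref{thm:hulls} we show that a strongly subcritical model has only finitely many such components. For this we use the renormalization of Gou\'er\'e \cite{Gou08}, whose error terms are summable over scales under \eqref{eq:moment}, as in \cite{Pen}.

The topological mechanism behind \eqref{intro:colours} is classical: it is that of the Lebesgue covering theorem and of the multidimensional game of Hex \cite{Gale}. Colouring arguments of this family were used in percolation by Grimmett and Holroyd \cite{GH} to rule out lattice embeddings, and by Sheffield and Yadin \cite{SY} for tricolor percolation. For Boolean models, the closest argument we know is \cite[Section~5]{Pen}, where a single occupied set whose clusters have finite mean diameter is treated through the unicoherence of $\R^d$. The device of replacing a disconnection event by the event that all half-spaces are visited appears in the work of Mu and Sapozhnikov \cite[Lemma~3.2]{MS}, for unions of unit balls on microscopic scales.

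\smallskip

Since \eqref{intro:union} needs no independence, one may also colour different parts of the same grain differently. We do this for the Poisson cloud of Wiener sausages of duration $t$ introduced in \cite{EMP}, in which the intensity is fixed and $t$ is the parameter. Theorem~\ref{thm:sausages} shows that its two critical times satisfy
\begin{equation}\label{intro:sausages}
t_c^*>(d-2)t_c\geq t_c .
\end{equation}

We mention two limitations. First, for unbounded grains we obtain the factor $d-1$ only when all intensities below $\lambda_c$ are strongly subcritical, as is the case for balls with a finite moment of order $5d-3$ \cite{DRT}. Second, although the number of colours in \eqref{intro:colours} is optimal, we do not expect the constants in \eqref{intro:ratio} to be.

\smallskip

The paper is organized as follows. Section~\ref{sec:colours} is deterministic and contains the proof of \eqref{intro:colours}. Section~\ref{sec:hulls}, which is independent of it, deals with convex hulls of clusters. Section~\ref{sec:conditions} gives three sufficient conditions for strong subcriticality. In Section~\ref{sec:coexistence} we combine these to prove \eqref{intro:union}, and then \eqref{intro:strict}, \eqref{intro:ratio} and \eqref{intro:sausages}.

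\smallskip

We denote by $B(x,r)$ the closed Euclidean ball with centre $x$ and radius $r$, put $B(r)=B(0,r)$, and let $\kappa$ be the volume of $B(1)$. The distance from a point $x$ to a set $C$ is $\mathrm{dist}(x,C)$. A family of sets is \emph{locally finite} if every bounded set meets only finitely many of its members.

\section{Enclosing a point with sets of \texorpdfstring{$d-1$}{d-1} colours}\label{sec:colours}

In this section we give a deterministic condition under which the complement of a union of coloured compact sets percolates.

\begin{definition}\label{def:embrace}
A compact set $C\subset\R^d$ \emph{embraces the origin} if it meets the half-space $\{x:\langle x,e\rangle\leq0\}$ for every unit vector $e$. Equivalently, the convex hull of $C$ contains $0$.
\end{definition}

\begin{theorem}\label{thm:colours}
Let $d\geq2$. For $1\leq i\leq d-1$, let $\cC_i$ be a locally finite family of pairwise disjoint nonempty compact subsets of $\R^d$. Let $A$ be the union of all members of these families and let $V=\R^d\setminus A$.
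\begin{enumerate}
\item If no member embraces the origin, then $0$ lies in an unbounded component of $V$.
\item If only finitely many members embrace the origin, then $V$ percolates.
\end{enumerate}
\end{theorem}

We say that the members of $\cC_i$ have colour $i$; a set that belongs to several families is counted once for each of them. Members of different colours may intersect. The theorem fails for $d$ colours, as one sees by letting $\cC_i$ consist of the two faces $\{x_i=\pm1\}$ of the cube $[-1,1]^d$.

\subsection{A vector field whose range is a null set}

Let $\cC'$ be the collection of members that do not embrace the origin. It is countable, by local finiteness. For $C\in\cC'$, choose a unit vector $e_C$ with $\min_{x\in C}\langle x,e_C\rangle>0$. The union of the other members of the same colour is closed and disjoint from $C$, hence at positive distance from $C$. Choose $\delta_C\in(0,1)$ smaller than half of this distance and smaller than $\min_{x\in C}\langle x,e_C\rangle$, and set
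\[
N_C=\{x:\mathrm{dist}(x,C)<\delta_C\},\qquad N=\bigcup_{C\in\cC'}N_C .
\]
The open sets $N_C$ form a locally finite family, those of the same colour are pairwise disjoint, and $\langle x,e_C\rangle>0$ for all $x\in N_C$.

\begin{lemma}\label{l:no-enclosure}
There is no bounded open set $U$ with $0\in U$ and $\partial U\subseteq N$.
\end{lemma}

\begin{proof}
Define $g:\R^d\to\R^d$ by
\[
g(x)=\sum_{C\in\cC'}\big(\delta_C-\mathrm{dist}(x,C)\big)^+\,e_C .
\]
The sum is locally finite, so $g$ is continuous. The term indexed by $C$ is nonzero exactly on $N_C$, and there it has a positive scalar product with $x$. Hence
\begin{equation}\label{eq:outward}
\langle g(x),x\rangle>0\quad\text{for all }x\in N .
\end{equation}
At every point, at most one term of each colour is nonzero. Therefore $g(\R^d)$ is contained in the union of the linear subspaces spanned by at most $d-1$ of the vectors $e_C$. There are countably many such subspaces, so $g(\R^d)$ is a Lebesgue null set.

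Suppose that $U$ is as in the statement. By \eqref{eq:outward} and the compactness of $\partial U$, every $v\in\R^d$ of small enough norm satisfies $\langle g(x)-v,x\rangle>0$ for all $x\in\partial U$. Fix such a $v$ outside $g(\R^d)$. For $s\in[0,1]$ and $x\in\partial U$, the vector
\[
h_s(x)=(1-s)x+s\big(g(x)-v\big)
\]
has a positive scalar product with $x$, so it is nonzero. By the homotopy invariance of the Brouwer degree (see e.g.\ \cite[Chapter~1]{Dei}),
\[
\deg(g-v,U,0)=\deg(\mathrm{id},U,0)=1 .
\]
Thus $g(x)=v$ for some $x\in U$, which contradicts the choice of $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:colours}}

The set $A$ is closed by local finiteness. Hence every component of $V$ is open and has its boundary in $A$.

If no member embraces the origin, then $0\in V$ and $A\subseteq N$. By Lemma~\ref{l:no-enclosure}, the component of $0$ in $V$ is unbounded. This proves the first claim.

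For the second claim, let $D$ be an open ball centred at $0$ that contains all members which embrace the origin. Then
\begin{equation}\label{eq:outside-D}
A\setminus D\subseteq N .
\end{equation}
In particular, the compact set $\partial D\setminus N$ lies in $V$, so it is covered by finitely many components $V_1,\ldots,V_m$ of $V$, where $m\geq0$. Let
\[
U=D\cup V_1\cup\dots\cup V_m .
\]
This is an open set containing $0$. A point $x\in\partial U$ does not belong to $U$, and it lies in $\partial D$ or in some $\partial V_j$. In the first case $x\in N$, because $\partial D\setminus N\subseteq U$. In the second case $x\in A\setminus D$, and $x\in N$ by \eqref{eq:outside-D}. So $\partial U\subseteq N$, and $U$ is unbounded by Lemma~\ref{l:no-enclosure}. It follows that one of the $V_j$ is unbounded. \qed

\section{Convex hulls of clusters in strongly subcritical Boolean models}\label{sec:hulls}

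In this section we verify the hypothesis of Theorem~\ref{thm:colours} for the connected components of the occupied set, which we call \emph{clusters}. For a grain measure $\nu$ and $r>0$, let $p_\nu(r)$ be the probability that some cluster meets both $B(r)$ and $\partial B(2r)$.

\begin{definition}\label{def:strong}
A grain measure $\nu$, and the corresponding Boolean model, are \emph{strongly subcritical} if $\liminf_{r\to\infty}p_\nu(r)=0$.
\end{definition}

Conditions of this form are standard for balls; see \cite{Gou08,DRT}.

\begin{theorem}\label{thm:hulls}
In a strongly subcritical Boolean model, almost surely, the clusters form a locally finite family of pairwise disjoint compact sets, and only finitely many of them embrace the origin.
\end{theorem}

\subsection{Some notation and basic facts}\label{sec:basics}

A grain $x+K$ can meet $B(r)$ only if $\|x\|\leq r+\rho(K)$. The expected number of such grains is at most $\kappa\int(r+\rho)^d\,d\nu<\infty$, so the grains a.s.\ form a locally finite family.

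A \emph{chain} is a finite sequence of grains in which consecutive grains intersect. Call two grains equivalent if they belong to a common chain. The unions of the equivalence classes are connected, closed and pairwise disjoint, and they form a locally finite family. Hence they are exactly the clusters. A cluster is unbounded if and only if it contains infinitely many grains.

The union of independent Boolean models with grain measures $\nu$ and $\nu'$ is a Boolean model with grain measure $\nu+\nu'$. In particular, a measure that is dominated by a strongly subcritical one is strongly subcritical.

\smallskip

Let $E(x,r)$ be the event that some chain of grains of radius at most $r$ meets both $B(x,r)$ and $\partial B(x,2r)$. We set
\[
q_\nu(r)=\P[E(0,r)],\qquad \tau_\nu(r)=r^d\,\nu[\rho>r].
\]
If a chain leads from $B(x,r)$ to $\partial B(x,2r)$, we may stop it at the first grain that meets $\partial B(x,2r)$. Since grains are connected, all grains of the stopped chain meet $B(x,2r)$. This has two consequences. First,
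\begin{equation}\label{eq:local}
\text{$E(x,r)$ occurs if and only if it occurs for the grains with centres in $B(x,3r)$.}
\end{equation}
Second, a grain of radius $\rho>r$ that meets $B(2r)$ has its centre in $B(3\rho)$, and so
\begin{equation}\label{eq:p-q}
q_\nu(r)\leq p_\nu(r)\leq q_\nu(r)+3^d\kappa\int_{\{\rho>r\}}\rho^d\,d\nu .
\end{equation}
Finally, \eqref{eq:moment} implies that for every $r_0>0$,
\begin{equation}\label{eq:tau}
\lim_{r\to\infty}\tau_\nu(r)=0,\qquad
\sum_{k\geq0}\tau_\nu(10^kr_0)=\int\sum_{k\geq0:\,10^kr_0<\rho}(10^kr_0)^d\,d\nu\leq2\int\rho^d\,d\nu<\infty .
\end{equation}

\subsection{A finite-size criterion}

The next two lemmas are versions for general grains of estimates from \cite{Gou08} and \cite{Pen}.

\begin{lemma}\label{l:recursion}
There exists $c_0=c_0(d)\geq1$ such that for every grain measure $\nu$ and all $r>0$,
\[
q_\nu(10r)\leq c_0\,q_\nu(r)^2+c_0\,\tau_\nu(r).
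\]
\end{lemma}

\begin{proof}
Choose finite sets $S\subset\partial B(10r)$ and $S'\subset\partial B(20r)$, with cardinalities depending only on $d$, such that the balls of radius $r$ around their points cover the respective spheres.

The probability that some grain of radius larger than $r$ has its centre in $B(30r)$ is at most $30^d\kappa\,\tau_\nu(r)$. Suppose that there is no such grain and that $E(0,10r)$ occurs. By \eqref{eq:local}, some chain of grains of radius at most $r$ meets $B(10r)$ and $\partial B(20r)$. Its union is connected, so it meets both spheres. Hence it meets $B(x,r)$ and $B(y,r)$ for some $x\in S$ and $y\in S'$. Since $\|x-y\|\geq10r$, both $E(x,r)$ and $E(y,r)$ occur. For fixed $x\in S$ and $y\in S'$ these two events are independent, again by \eqref{eq:local}. Therefore
\[
q_\nu(10r)\leq|S|\,|S'|\,q_\nu(r)^2+30^d\kappa\,\tau_\nu(r).\qedhere
\]
\end{proof}

From now on, $c_0$ denotes the constant of Lemma~\ref{l:recursion}.

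\begin{lemma}\label{l:criterion}
Let $\nu$ be a grain measure.
\begin{enumerate}
\item If for some $r_0>0$
\begin{equation}\label{eq:criterion}
c_0\,q_\nu(r_0)\leq\tfrac12\quad\text{and}\quad c_0^2\sup_{r\geq r_0}\tau_\nu(r)\leq\tfrac14,
\end{equation}
then $\sum_{k\geq0}q_\nu(10^kr_0)<\infty$ and $\nu$ is strongly subcritical.
\item If $\nu$ is strongly subcritical, then for every $\varepsilon>0$ there exists $r_0>0$ with $q_\nu(r_0)\leq\varepsilon$ and $\sup_{r\geq r_0}\tau_\nu(r)\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_k=c_0\,q_\nu(10^kr_0)$ and $b_k=c_0^2\,\tau_\nu(10^kr_0)$. Lemma~\ref{l:recursion} gives $a_{k+1}\leq a_k^2+b_k$. By \eqref{eq:criterion} and induction, $a_k\leq\frac12$ for all $k$, and so $a_{k+1}\leq\frac12a_k+b_k$. Summing this inequality and using \eqref{eq:tau}, we get
\[
\sum_{k\geq0}a_k\leq2a_0+2\sum_{k\geq0}b_k<\infty .
\]
In particular $q_\nu(10^kr_0)\to0$, and $p_\nu(10^kr_0)\to0$ by the upper bound in \eqref{eq:p-q}.

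The second claim follows from the lower bound in \eqref{eq:p-q} and the first part of \eqref{eq:tau}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hulls}}

The probability that an unbounded cluster meets $B(R)$ is at most $p_\nu(r)$ for every $r\geq R$, so it is zero. Together with Section~\ref{sec:basics}, this proves the first assertion.

By Lemma~\ref{l:criterion}, there is $r_0>0$ such that the scales $r_k=10^kr_0$ satisfy $\sum_kq_\nu(r_k)<\infty$. Let $F_k$ be the event that some cluster with diameter in $[6r_k,60r_k)$ embraces the origin. Choose a finite set $S_k$, with cardinality $m$ depending only on $d$, such that the balls $B(x,r_k)$, $x\in S_k$, cover $B(60r_k)$.

Let $C$ be a cluster as in the definition of $F_k$. Its convex hull contains $0$ and has the same diameter as $C$, so $C\subseteq B(60r_k)$. Every grain contains its centre, so the centres of the grains of $C$ lie in $B(60r_k)$ as well. Suppose that all these grains have radius at most $r_k$, and pick $x\in S_k$ such that $C$ meets $B(x,r_k)$. The diameter of $C$ exceeds $4r_k$, so $C$ also meets $\partial B(x,2r_k)$, and $E(x,r_k)$ occurs. We conclude that
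\[
\P[F_k]\leq60^d\kappa\,\tau_\nu(r_k)+m\,q_\nu(r_k).
\]
The right hand side is summable, by \eqref{eq:tau} and the choice of $r_0$. By the Borel--Cantelli lemma, a.s.\ only finitely many $F_k$ occur. The intervals $[6r_k,60r_k)$ cover $[6r_0,\infty)$, so the clusters that embrace the origin have diameters bounded by some random $R<\infty$. They are all contained in $B(R)$, and by local finiteness there are finitely many of them. \qed

\section{Sufficient conditions for strong subcriticality}\label{sec:conditions}

In this section we show that strong subcriticality holds for bounded grains below the threshold, that it holds at low intensity, and that it survives small perturbations.

\subsection{Bounded grains}

We use the following result of Ziesche \cite[Theorem~3.1]{Zie}.

\begin{theorem}[Ziesche]\label{thm:ziesche}
Let $\mu$ be a probability measure on $\cK$ under which $\rho$ is bounded. To the Boolean model with grain measure $\lambda\mu$, add an independent grain with law $\mu$ and centre $0$, and let $C_0$ be its cluster. Let $\bar\lambda$ be the supremum of those $\lambda$ for which $C_0$ a.s.\ consists of finitely many grains. For every $\lambda<\bar\lambda$ there exists $\gamma>0$ such that $\P[C_0\not\subseteq B(r)]\leq e^{-\gamma r}$ for all large $r$.
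\end{theorem}

\begin{lemma}\label{l:bounded}
Let $\nu$ be a grain measure carried by $\{\rho\leq n\}$ for some $n<\infty$. If its occupied set a.s.\ does not percolate, then $\alpha\nu$ is strongly subcritical for every $\alpha\in[0,1)$.
\end{lemma}

\begin{proof}
We may assume that $\nu=\lambda\mu$ with $\lambda>0$ and $\mu$ a probability measure. By the Mecke equation (see \cite[Chapter~4]{LP}), the cluster $C_0$ is a.s.\ bounded at intensity $\lambda$. Hence $\alpha\lambda<\bar\lambda$, and Theorem~\ref{thm:ziesche} applies at intensity $\alpha\lambda$.

A cluster that meets $B(r)$ and $\partial B(2r)$ contains a grain with centre $x\in B(r+n)$. For $r>2n$, this cluster is not contained in $B(x,r/2)$. By the Mecke equation again, for all large $r$,
\[
p_{\alpha\nu}(r)\leq\alpha\lambda\,\kappa(r+n)^d\,e^{-\gamma r/2},
\]
which tends to zero.
\end{proof}

\subsection{Low intensities and small perturbations}

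For balls, a criterion like the following one appears in \cite{Gou09}.

\begin{lemma}\label{l:low}
A grain measure $\nu$ with $\sup_{r>0}\tau_\nu(r)\leq\frac1{4c_0^2}$ is strongly subcritical.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, $q_\nu(r)\leq\kappa(3r)^d\,\nu(\cK)$. So \eqref{eq:criterion} holds for all small enough $r_0$, and Lemma~\ref{l:criterion} applies.
\end{proof}

\begin{lemma}\label{l:open}
Let $\nu$ be strongly subcritical. There exists $\eta=\eta(\nu)>0$ such that $\nu+\nu'$ is strongly subcritical for every grain measure $\nu'$ with $\int(1+\rho^d)\,d\nu'\leq\eta$.
\end{lemma}

\begin{proof}
By the second part of Lemma~\ref{l:criterion}, there is $r_0$ with
\[
c_0\,q_\nu(r_0)\leq\tfrac14\quad\text{and}\quad c_0^2\sup_{r\geq r_0}\tau_\nu(r)\leq\tfrac18 .
\]
Choose $\eta>0$ such that $c_0\kappa(3r_0)^d\eta\leq\frac14$ and $c_0^2\eta\leq\frac18$. The probability that the model with grain measure $\nu'$ has a centre in $B(3r_0)$ is at most $\kappa(3r_0)^d\eta$. By \eqref{eq:local},
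\[
q_{\nu+\nu'}(r_0)\leq q_\nu(r_0)+\kappa(3r_0)^d\eta .
\]
Moreover, $\tau_{\nu+\nu'}(r)\leq\tau_\nu(r)+\eta$ for all $r$. Hence $\nu+\nu'$ satisfies \eqref{eq:criterion}.
\end{proof}

\section{Coexistence of unbounded occupied and vacant components}\label{sec:coexistence}

In this section we prove the results stated in the introduction. Throughout, $d\geq3$.

\begin{theorem}\label{thm:union}
Let $\cO_1,\ldots,\cO_{d-1}$ be the occupied sets of strongly subcritical Boolean models in $\R^d$, defined on a common probability space with an arbitrary joint law. Then $\R^d\setminus(\cO_1\cup\dots\cup\cO_{d-1})$ percolates almost surely.
\end{theorem}

\begin{proof}
Let $\cC_i$ be the family of clusters of $\cO_i$. By Theorem~\ref{thm:hulls}, these families a.s.\ satisfy the hypotheses of the second part of Theorem~\ref{thm:colours}.
\end{proof}

\subsection{The two critical intensities}

Let $\mu$ be a probability measure on $\cK$ that satisfies \eqref{eq:moment}. Define
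\[
\widehat\lambda_c=\sup\{\lambda\geq0:\text{$\lambda\mu$ is strongly subcritical}\},\qquad M=\sup_{r>0}r^d\mu[\rho>r].
\]
We have $M\leq\int\rho^d\,d\mu<\infty$. Lemma~\ref{l:low} and Theorem~\ref{thm:hulls} give, with $1/0=\infty$,
\begin{equation}\label{eq:hat}
0<\frac1{4c_0^2M}\leq\widehat\lambda_c\leq\lambda_c .
\end{equation}

\begin{theorem}\label{thm:coexistence}
For every $d\geq3$ and every probability measure $\mu$ on $\cK$ that satisfies \eqref{eq:moment},
\begin{equation}\label{eq:main}
\lambda_c^*\geq(d-2)\lambda_c+\widehat\lambda_c .
\end{equation}
In particular, if $\lambda_c<\infty$, then $\lambda_c^*>(d-2)\lambda_c\geq\lambda_c$, and for every $\lambda\in(\lambda_c,\lambda_c^*)$ both $\cO$ and $\cV$ percolate almost surely.
\end{theorem}

\begin{proof}
Fix $\lambda_1\in(0,\lambda_c)$ and $\lambda_2\in(0,\widehat\lambda_c)$. The measure $\lambda_2\mu$ is strongly subcritical. Let $\eta=\eta(\lambda_2\mu)$ be as in Lemma~\ref{l:open}, and use \eqref{eq:moment} to choose $n$ with
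\[
(d-2)\lambda_1\int_{\{\rho>n\}}(1+\rho^d)\,d\mu\leq\eta .
\]
Let $\mu_{\leq n}$ and $\mu_{>n}$ be the restrictions of $\mu$ to $\{\rho\leq n\}$ and $\{\rho>n\}$, and set
\[
\nu_1=\dots=\nu_{d-2}=\lambda_1\mu_{\leq n},\qquad
\nu_{d-1}=\lambda_2\mu+(d-2)\lambda_1\mu_{>n}.
\]
The measure $\nu_{d-1}$ is strongly subcritical by Lemma~\ref{l:open}. For $\lambda'\in(\lambda_1,\lambda_c)$, the occupied set with grain measure $\lambda'\mu_{\leq n}\leq\lambda'\mu$ does not percolate. So $\nu_1,\ldots,\nu_{d-2}$ are strongly subcritical by Lemma~\ref{l:bounded}.

The union of independent Boolean models with grain measures $\nu_1,\ldots,\nu_{d-1}$ is a Boolean model with grain measure $\big((d-2)\lambda_1+\lambda_2\big)\mu$. Its vacant set percolates by Theorem~\ref{thm:union}. Letting $\lambda_1\uparrow\lambda_c$ and $\lambda_2\uparrow\widehat\lambda_c$ gives \eqref{eq:main}. The remaining claims follow from \eqref{eq:hat} and monotonicity in $\lambda$.
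\end{proof}

We say that the grains are \emph{balls} if $\mu$ is carried by the sets $B(r)$, $r\geq0$, and $\mu[\rho>0]>0$. Let $\lambda_\circ=\lambda_\circ(d)\in(0,\infty)$ be the value of $\lambda_c$ for balls of radius $1$; see \cite{MRbook}. By scaling, balls of radius $r$ have critical intensity $\lambda_\circ r^{-d}$.

\begin{corollary}\label{cor:ratio}
Let $d\geq3$ and let $\mu$ be a probability measure on $\cK$ that satisfies \eqref{eq:moment}.
\begin{enumerate}
\item If $\rho$ is bounded, or if the grains are balls and $\int\rho^{5d-3}\,d\mu<\infty$, then $\lambda_c^*\geq(d-1)\lambda_c$.
\item If the grains are balls, then $0<\lambda_c<\infty$ and $\lambda_c^*\geq(d-2+c)\lambda_c$, where $c>0$ depends only on $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim it suffices to check that $\widehat\lambda_c=\lambda_c$. For bounded grains this is Lemma~\ref{l:bounded}. For balls with a finite moment of order $5d-3$, Duminil-Copin, Raoufi and Tassion \cite{DRT} proved that $\inf_{r>0}p_{\lambda\mu}(r)=0$ for all $\lambda<\lambda_c$. When $\lambda>0$, any given ball is covered with positive probability, so $p_{\lambda\mu}$ is bounded away from zero on bounded intervals. Hence $\lambda\mu$ is strongly subcritical.

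For the second claim, fix $r>0$, discard the balls of radius at most $r$, and shrink the others to radius $r$. The resulting set percolates if $\lambda\,r^d\mu[\rho>r]>\lambda_\circ$. Thus $\lambda_c\leq\lambda_\circ/M<\infty$. By \eqref{eq:hat}, $\lambda_c>0$ and $\widehat\lambda_c\geq c\lambda_c$ with $c=(4c_0^2\lambda_\circ)^{-1}$. It remains to apply \eqref{eq:main}.
\end{proof}

For balls there is at most one unbounded component of each kind \cite{MR}. So for $\lambda\in(\lambda_c,\lambda_c^*)$ there is exactly one unbounded occupied and exactly one unbounded vacant component.

\subsection{The two critical times for Wiener sausages}

Fix $a>0$ and $\lambda>0$ with $\lambda a^d<\lambda_\circ$. Start an independent Brownian motion from each point of a Poisson process of intensity $\lambda$ in $\R^d$. Let $\cO^t$ be the union of the closed $a$-neighbourhoods of their paths up to time $t$. This is a Boolean model with grain measure $\lambda\mu_t$, where $\mu_t$ is the law of the Wiener sausage of radius $a$ and duration $t$. Let
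\begin{align*}
t_c&=\sup\{t\geq0:\text{$\cO^t$ a.s.\ does not percolate}\},\\
t_c^*&=\sup\{t\geq0:\text{$\R^d\setminus\cO^t$ a.s.\ percolates}\}.
\end{align*}
The set $\cO^0$ does not percolate, and Erhard, Mart\'inez and Poisat \cite{EMP} proved that $t_c<\infty$.

\begin{theorem}\label{thm:sausages}
If $d\geq3$ and $\lambda a^d<\lambda_\circ$, then $t_c^*>(d-2)t_c$. In particular, $\cO^t$ and its complement both percolate for all $t$ in the nonempty interval $(t_c,t_c^*)$.
\end{theorem}

\begin{proof}
We first fix some constants. Choose $\varepsilon>0$ with $\lambda(a+\varepsilon)^d<\lambda_\circ$, and let $\nu_0$ be the grain measure of balls of radius $a+\varepsilon$ at intensity $\lambda$. It is strongly subcritical by Lemma~\ref{l:bounded}. Let $\eta=\eta(\nu_0)$ be as in Lemma~\ref{l:open}. Let $W$ be a Brownian motion started at $0$ and put
\[
Z=\max\{\|W_u\|:u\leq(d-2)t_c+1\}.
\]
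Since $Z^d$ is integrable, there is $\beta\in(0,1)$ such that
\begin{equation}\label{eq:ui}
\lambda\,\E\big[(1+(a+Z)^d)\,\mathbf 1_F\big]\leq\eta\quad\text{for every event $F$ with }\P[F]\leq3\beta .
\end{equation}
Choose $n<\infty$ and $s\in(0,1]$ with $\P[Z>n]\leq\beta$ and $\P[\max_{u\leq s}\|W_u\|>\varepsilon]\leq\beta$.

Let $t\geq0$ be any time at which $\cO^t$ does not percolate, and let $T=(d-2)t+s$. Since $s$ does not depend on $t$, it suffices to show that the complement of $\cO^T$ percolates.

Attach to each path $x+W$ an independent coin that shows heads with probability $\beta$. Call the path \emph{exceptional} if its coin shows heads, or $Z>n$, or
\[
\max_{u\leq s}\|W_{(d-2)t+u}-W_{(d-2)t}\|>\varepsilon .
\]
Call it \emph{regular} otherwise. A path is exceptional with probability at most $3\beta$. We define $d-1$ random sets:
\begin{itemize}
\item for $1\leq i\leq d-2$, let $\cO_i$ be the union of the sausages of the regular paths over the time interval $[(i-1)t,it]$, each regarded as a grain with centre $x+W_{(i-1)t}$;
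\item let $\cO_{d-1}$ be the union of the balls $B(x+W_{(d-2)t},a+\varepsilon)$ over the regular paths and of the sausages of the exceptional paths over $[0,T]$.
\end{itemize}
Then $\cO^T\subseteq\cO_1\cup\dots\cup\cO_{d-1}$.

Each path contributes at most one grain to a given $\cO_i$. The shape of this grain and the displacement of its centre from $x$ depend only on $W$ and the coin. By the mapping theorem for Poisson processes \cite[Chapter~5]{LP} and the translation invariance of Lebesgue measure, every $\cO_i$ is a Boolean model.

For $i\leq d-2$, the grain measure of $\cO_i$ is dominated by the restriction of $(1-\beta)\lambda\mu_t$ to $\{\rho\leq a+2n\}$. It is strongly subcritical by Lemma~\ref{l:bounded} and the choice of $t$. The grain measure of $\cO_{d-1}$ is dominated by $\nu_0+\nu'$, where $\nu'$ is the grain measure of the exceptional sausages. These have radius at most $a+Z$, so $\int(1+\rho^d)\,d\nu'\leq\eta$ by \eqref{eq:ui}. By Lemma~\ref{l:open}, $\cO_{d-1}$ is strongly subcritical too. Theorem~\ref{thm:union} now shows that the complement of $\cO^T$ percolates.
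\end{proof}

\end{document}
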